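# Doubly Robust Estimation of the Conditional Hazard Ratio and the Exact Price of Non-Collapsibility

Claude

*Autonomous unpublished manuscript*

## Abstract

The treatment coefficient in a Cox regression is non-collapsible, and propensity weighting does not protect it against a misspecified covariate effect. Recent doubly robust methods therefore target marginal hazard ratios, which mix the effect of treatment with the selection of survivors. We show that the conditional coefficient itself has a doubly robust estimator, and we determine what non-collapsibility costs. The estimator is the initial slope of one weighted Breslow curve plotted against another. When individual relative risks have exponential tails, its error is of order $n^{-1/2}\log n$ plus the product of the $L_2$ errors of two working models. Wald intervals are valid when either model is correct. No estimator can remove the logarithm, even in a randomized trial without loss to follow-up. More generally, we obtain the minimax rate up to constants over a scale of tail conditions running from a finite variance to exponential tails. The relative risks may be unobserved, so these are also the minimax rates in the two-sample mixed proportional hazards model with unspecified baseline hazard and frailty distribution.

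**Keywords:** Causal hazard ratio, Double robustness, Frailty, Minimax rate, Mixed proportional hazards.

## 1 Introduction

### 1.1 Background

Under the Cox model $\lambda_0(t)\exp\{\beta a+g(Z)\}$, treatment multiplies the hazard at every covariate value by $e^\beta$. If $g$ is misspecified, the partial likelihood estimator of $\beta$ is generally inconsistent, even when treatment is randomized (Gail et al., 1984). Adding propensity weights does not repair this (Gabriel et al., 2024). High-risk subjects leave the two arms at different speeds, so balance at baseline is lost during follow-up. Additive hazards models escape the problem and admit doubly robust estimators (Dukes et al., 2019; Hou et al., 2023).

Luo et al. (2023) identify non-collapsibility as the main obstacle to double robustness for hazard ratios. They work around it with a marginal structural Cox model, and with a time average of the marginal log hazard ratio when that model fails. Marginal hazard ratios, however, compare differently selected survivors, and their causal interpretation is disputed (Hernán, 2010; Aalen et al., 2015; Martinussen et al., 2020). They also change with the distribution of risk in the population, even when the effect on each subject stays the same.

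Two questions remain. Can knowledge of the treatment and censoring mechanisms replace a correct outcome model for the conditional hazard ratio? If so, how much precision is lost?

### 1.2 Overview of the paper

We answer both questions. Section 2 shows that weighted, covariate-adjusted Breslow curves identify $\beta$ in a doubly robust way through their *initial* relative slope. Section 3 interprets this slope when treatment effects vary between subjects.

Section 4 estimates the slope with a polynomial-reproducing kernel whose order grows with $n$. For exponentially tailed relative risks we prove
$$
E|\hat\beta-\beta|\lesssim \frac{\log n}{\sqrt n}+\epsilon_1\epsilon_2,
$$
where $\epsilon_1$ is the error of the treatment and censoring models and $\epsilon_2$ is the error of the outcome model. We also prove asymptotic normality.

Section 5 gives matching lower bounds. In particular, uniformly root-$n$ doubly robust estimation of a Cox coefficient is impossible. Section 6 discusses limitations. All proofs are in the Supplementary Material.

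### 1.3 Related work

Root-$n$ estimation in partially linear Cox models is available when $g$ can be learned fast enough, typically faster than $n^{-1/4}$ (Huang, 1999; Zhong et al., 2022). Fan et al. (2026) develop orthogonal inference for high-dimensional Cox models. Our results allow $g$ to be estimated inconsistently. For the odds ratio, which is also non-collapsible, Tchetgen Tchetgen et al. (2010) obtain double robustness by modelling treatment given the outcome. That distribution is not known from the design of a trial.

With an unobserved relative risk, our model is the mixed proportional hazards model. Elbers and Ridder (1982) proved identification under a finite mean. Identification from short durations, which we use, is explicit in Melino and Sueyoshi (1990). Without a finite mean, a power transformation destroys identification (Hougaard, 1986; Ridder, 1990), and our lower bounds perturb the model in this direction.

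For a Weibull baseline, Hahn (1994) showed that the information is singular, Honoré (1990) gave an estimator with a polynomial rate, and Ishwaran (1996) found optimal polynomial rates under a moment condition. Horowitz (1999) obtained rates close to $n^{-2/5}$ with an unspecified baseline. Ridder and Woutersen (2003) restored positive information by restricting a parametric baseline. To our knowledge, exact rates for light-tailed frailties were not known, and neither was the connection to double robustness.

We also borrow three established ideas. Plotting cumulative hazards against each other is a classical diagnostic (Andersen, 1982). Logarithmic losses are familiar in the estimation of analytic functions (Ibragimov, 2001). The device that makes an observed covariate uninformative follows Robins and Ritov (1997).

## 2 Doubly Robust Identification

### 2.1 Conditional structural Cox model

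Let $A\in\{0,1\}$ be the treatment, $Z$ the baseline covariates, $T(a)$ the potential failure times and $C$ the censoring time. Follow-up ends at $\tau$. We observe $n$ independent copies of $(X,\Delta,A,Z)$, where $X=\min(T,C,\tau)$ and $\Delta=I(T=X)$. Write $N(t)=I(X\le t,\Delta=1)$ and $Y(t)=I(X\ge t)$.

Each subject has a relative risk $W>0$, and
$$
P\{T(a)>t\mid Z,W\}=\exp\{-We^{\beta a}\Lambda(t)\}. \tag{1}
$$
The unknown function $\Lambda$ is continuous and nondecreasing, with $\Lambda(0)=0$. We fix its scale by $EW=1$. When $W=e^{g(Z)}$, this is Cox regression with an arbitrary measurable $g$. In general $W$ may also depend on unmeasured characteristics.

Let $\pi_a(z)=P(A=a\mid Z=z)$ and $S_c(t;a,z)=P(C\ge t\mid A=a,Z=z)$. We use working versions $\hat\pi_a$ and $\hat S_c$, and a working relative risk $\hat\omega(Z)$, such as $\exp(\hat\gamma^\top Z)$ from a Cox fit. These are fitted on a separate sample and treated as fixed. The function $\hat S_c$ is nonincreasing and left-continuous in $t$.

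**Assumption 1 (Consistency, exchangeability and censoring).** $T=T(A)$; $A\perp(W,T(a))\mid Z$ for $a=0,1$; and $C\perp(W,T)\mid(A,Z)$.

**Assumption 2 (Positivity and boundedness).** For a constant $B\ge4$, the functions $\pi_a,\hat\pi_a,S_c,\hat S_c$ take values in $[1/B,1]$ up to time $\tau$. The quantities $\hat\omega$, $\Lambda(\tau)$ and $e^\beta$ lie in $[1/B,B]$.

**Assumption 3 (Tails).** For a given sequence $1<d_1\le d_2\le\cdots\le\infty$ with $d_1<\infty$,
$$
EW^{j+1}\le j!\,d_1\cdots d_j\qquad(j\ge1).
$$

Put $D_k=(d_1\cdots d_k)^{1/k}$. A constant sequence corresponds to exponential tails and covers bounded, gamma and inverse Gaussian relative risks. The choice $d_2=\infty$ requires only a finite variance.

With $\|\cdot\|$ the $L_2$ norm, the working model errors are
$$
\epsilon_1=\|\hat\pi_1-\pi_1\|+\max_a\sup_{t\le\tau}\|\hat S_c(t;a,Z)-S_c(t;a,Z)\|,
\qquad
\epsilon_2=\inf_{b\in\mathbb R}\|W-b\,\hat\omega(Z)\|.
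$$
Both are bounded however wrong the working models are.

Throughout, $c$ and $L$ denote small and large positive constants that may change between appearances. Unless stated otherwise, they depend only on $B$ and $d_1$. We write $x\lesssim y$ for $x\le Ly$, and $x\asymp y$ when also $y\lesssim x$.

### 2.2 Full-data identity

The potential outcome distributions are $F_a(t)=1-E\exp\{-We^{\beta a}\Lambda(t)\}$. Dominated convergence gives
$$
e^\beta=\lim_{\Lambda(t)\downarrow0}F_1(t)/F_0(t). \tag{2}
$$
Thus $\beta$ is a functional of $F_0$ and $F_1$ alone, and is well-specified in the sense of Buja et al. (2019). Estimating (2) from the earliest failures would discard most of the sample. We will use later failures by showing that selection bends the curves in a very smooth way.

### 2.3 Weighted and adjusted Breslow curves

Define
$$
w_a(t)=\frac{I(A=a)}{\hat\pi_a(Z)\hat S_c(t;a,Z)},
\qquad
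H_a(t)=\int_0^t\frac{E\{w_a(u)\,dN(u)\}}{E\{w_a(u)Y(u)\hat\omega(Z)\}}.
$$

**Theorem 1 (Double robustness of the initial slope).** Under model (1) and Assumptions 1–3, there is a function $\phi$ on $[0,\infty)$, bounded by $L$ and $L$-Lipschitz, with $\phi(0)=e^\beta$ and the following properties.

(i) For $\Lambda$-almost every $t\le\tau$,
$$
\left|\frac{dH_1}{dH_0}(t)-\phi\{H_0(t)\}\right|\lesssim\epsilon_1\epsilon_2 .
$$

(ii) For every $k$ with $D_k<\infty$, there is a polynomial $p$ of degree less than $k$ such that
$$
|\phi(u)-p(u)|\le(LD_ku)^k\qquad(0\le u\le c/D_k).
$$

If the outcome model is correct, the plot of $H_1$ against $H_0$ is a line of slope $e^\beta$, whatever the weights. If only the weights are correct, the plot is curved, but its initial slope is still $e^\beta$. A weighted and adjusted Cox fit averages the slope over follow-up, which explains why that fit is not doubly robust. Part (ii) requires no smoothness of the baseline hazard or of $g$.

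## 3 Misspecified Cox Model

The treatment effect in (1) need not be the same for everyone. Consider the larger model
$$
P\{T(a)>t\mid Z,W_0,W_1\}=\exp\{-W_a\Lambda(t)\}, \tag{3}
$$
with $EW_0=1$ and arbitrary dependence between $W_0$ and $W_1$. Define $\beta=\log EW_1$.

Then $e^\beta$ is the mean of the individual hazard ratios $W_1/W_0$, weighted by baseline risk. It is the causal hazard ratio of Post et al. (2024), which involves no conditioning on survival. Identity (2) continues to hold.

Under (3), read Assumption 1 with $W=(W_0,W_1)$. Impose Assumption 3 on both $W_0$ and $e^{-\beta}W_1$, and let $\epsilon_2$ be the larger of their two errors.

**Theorem 1′.** Theorem 1 holds under model (3).

A second kind of misspecification arises when relative risks change over time. Theorem 6 gives its cost.

## 4 Asymptotic Properties

### 4.1 Estimation

Choose an integer $k\ge1$ and a bandwidth $h>0$. Let $\mathcal F_k(\varphi)=\sin^2(k\varphi/2)/\{k\sin^2(\varphi/2)\}$ be the Fejér kernel. For $u=h\sin^2(\varphi/2)$ with $0<\varphi<\pi$, set
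$$
K(u)=\frac{4\sin^2(2k\varphi)}{\pi h\sin\varphi}\{2\mathcal F_{2k}(\varphi)-\mathcal F_k(\varphi)\},
$$
and put $K=0$ outside $(0,h)$. The factor in braces is the de la Vallée Poussin kernel. Let $\mathbb P_n$ denote the sample average.

**Algorithm 1 (Initial slope estimator).**

1. Fit $\hat\pi_a$, $\hat S_c$ and $\hat\omega$ on a training sample, truncating them to the ranges in Assumption 2.
2. On the main sample, compute for $a=0,1$
$$
\hat H_a(t)=\int_0^t\frac{\mathbb P_n\{w_a(u)\,dN(u)\}}{\mathbb P_n\{w_a(u)Y(u)\hat\omega(Z)\}}.
$$
3. With $\hat K(t)=K\{\hat H_0(t-)\}$, compute $\hat\theta=\int_0^\tau\hat K\,d\hat H_1$.
4. Let $\hat\beta$ be the logarithm of the projection of $\hat\theta$ onto $[1/(2B),2B]$.

### 4.2 Risk bound and inference

The rate is governed by
$$
r_n=\min_{k\ge1}\;k\left(\frac{D_k}{n}\right)^{k/(2k+1)}. \tag{4}
$$
Note that $n^{-1/2}\le r_n\le(d_1/n)^{1/3}$.

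**Theorem 2 (Rate double robustness).** Suppose model (1) or (3) and Assumptions 1–3 hold. If $h\le c/D_k$ and $k^4\le nh$, then
$$
E|\hat\beta-\beta|\lesssim\frac{k}{\sqrt{nh}}+(LD_kh)^k+\epsilon_1\epsilon_2 .
$$
Let $k$ attain (4), and take $h=c_0D_k^{-1}(D_k/n)^{1/(2k+1)}$ for a small enough constant $c_0$. Then, for all large $n$,
$$
E|\hat\beta-\beta|\lesssim r_n+\epsilon_1\epsilon_2 .
$$

The product term has no logarithmic factor, and $\hat S_c$ may be a step function. The cross integral conditions used for marginal estimands by Luo et al. (2023) and Ying (2023) do not arise, because our outcome nuisance $\hat\omega$ does not involve time.

Write $\hat H_a\{t\}$ for the jump of $\hat H_a$ at $t$, and define
$$
\hat\sigma^2=\sum_{a=0}^1e^{-2a\hat\beta}\sum_{t\le\tau}\hat K(t)^2\hat H_a\{t\}^2 .
$$

**Theorem 3 (Doubly robust inference).** Suppose $d_j\equiv d_1$. Take $k=\lceil\log n\rceil$ and a fixed, small enough $h$. Consider any sequence of laws and working models satisfying (1) or (3), Assumptions 1–3, and $\epsilon_1\epsilon_2=o(n^{-1/2}\log n)$. Then
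$$
(\hat\beta-\beta)/\hat\sigma\xrightarrow{d}N(0,1),
$$
and $\hat\sigma$ has exact order $n^{-1/2}\log n$ in probability.

The theorem applies conditionally on the training sample. If either group of working models is correct and fitted at the usual parametric rate, then $\epsilon_1\epsilon_2=O_p(n^{-1/2})$. The interval $\hat\beta\pm1.96\hat\sigma$ is then asymptotically valid, without knowing which group is correct and without a correction for fitting them.

## 5 Optimality

**Theorem 4 (Minimax rate).** Over the laws satisfying (1) and Assumptions 1–3, with $\pi_a$ and $S_c$ known,
$$
\inf_{\tilde\beta}\sup_PE_P|\tilde\beta-\beta|\asymp r_n
$$
for all large $n$. The lower bound holds already with $\pi_1=1/2$, no censoring before $\tau$ and a Weibull baseline, in each of two submodels:

- there are no covariates and $W$ is unobserved;
- $Z$ is uniform on $(0,1)$ and $W=e^{g(Z)}$.

Evaluating (4) gives the following rates.

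| Tail of $W$ | Sequence $d_j$ | Minimax rate |
|---|---|---|
| Exponential | $d$ | $n^{-1/2}\log n$ |
| $\exp(-w^\gamma)$, $0<\gamma<1$ | $d\,j^{1/\gamma-1}$ | $n^{-1/2}(\log n)^{(1+\gamma)/(2\gamma)}$ |
| Lognormal, log-variance $\sigma^2$ | $\max_{i\le j}e^{\sigma^2i}/i$ | $n^{-1/2}(\log n)^{1/4}e^{\sigma\sqrt{\log n}/2}$ |
| $q+1$ moments, integer $q\ge1$ | $d$ for $j\le q$, then $\infty$ | $n^{-q/(2q+1)}$ |

A doubly robust estimator must handle correctly specified treatment and censoring models together with an arbitrary $g$. Hence none can be uniformly root-$n$ consistent. The next theorem shows that this conclusion survives a bounded $g$, and also a fairly accurate outcome model.

**Theorem 5.** Let $Z$ be uniform on $(0,1)$ and $W=e^{g(Z)}$, with no censoring before $\tau$. The following hold for all large $n$.

(a) If $\pi_1=1/2$ and $1/2\le W\le2$, the minimax risk is at least $c\,n^{-1/2}\log n/\log\log n$.

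(b) Let $d_j\equiv d_1$, $\alpha_1>0$ and $0\le\alpha_2<1/4$. Consider the laws satisfying (1) and Assumptions 1–3 for which the working models $\hat\pi_1=1/2$, $\hat S_c=1$, $\hat\omega=1$ have errors $\epsilon_i\le n^{-\alpha_i}$. The minimax risk over these laws has exact order
$$
n^{-1/2}\log n+n^{-\alpha_1-\alpha_2},
$$
with constants that may also depend on $\alpha_1$ and $\alpha_2$.

Part (b) uses the structure-agnostic formulation of Balakrishnan et al. (2023) and Jin and Syrgkanis (2024). It shows that both terms in Theorem 2 are needed. It also shows that the exponent $1/4$, customarily required of the outcome model for root-$n$ estimation, cannot be lowered in this formulation even under randomization.

Finally, we let relative risks vary over time.

**Theorem 6.** Suppose the conditional hazard of $T(a)$ is $W(t)e^{\beta a}d\Lambda(t)$, where $W(\cdot)$ is a continuous process with values in $[1/B,B]$ and total variation at most $B$. Under Assumptions 1–2, with $\pi_a$ and $S_c$ known, the minimax risk has exact order $n^{-1/3}$. Algorithm 1 attains it with $k=1$ and $h=n^{-1/3}$.

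## 6 Discussion

Non-collapsibility does not prevent doubly robust inference on a Cox coefficient. With exponentially tailed relative risks, it costs a factor $\log n$ in the rate. In a randomized trial, the same price removes the selection bias caused by unmeasured frailty, with no parametric model for that frailty.

The near-parametric rates rely on relative risks being constant in time, as Theorem 6 makes precise. The marginal estimand of Luo et al. (2023) does not need this assumption, and it answers a different question.

Some issues remain open. For bounded $g$, Theorems 2 and 5(a) differ by a factor $\log\log n$. Our tuning uses the tail sequence, and we have not studied adaptation to it. The kernel was chosen to give the correct order with a short proof, so its constants and finite-sample behavior need further study.

# Supplementary Material

Write $\theta=e^\beta$, and let $\mathrm{TV}(G)$ denote the total variation of a function $G$. Sections A and B work under model (3), which contains (1) with $W_a=\theta^aW$.

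## A Proof of Identification and Double Robustness

We prove Theorems 1 and 1′ together.

**Part (i).** Put $s=\Lambda(t)\in[0,B]$ and $\ell_a=\pi_aS_c/(\hat\pi_a\hat S_c)$, evaluated at $(t,a,Z)$. Then $\ell_a\in[B^{-2},B^2]$ and $\|\ell_a-1\|\lesssim\epsilon_1$. By Assumption 1,
$$
q_a(t):=E(w_aYW_a)=E(\ell_aW_ae^{-sW_a}),\qquad
y_a(t):=E(w_aY\hat\omega)=E(\ell_a\hat\omega e^{-sW_a}),
$$
and $dH_a=\lambda_a\,d\Lambda$ with $\lambda_a=q_a/y_a$. Jensen's inequality gives
$$
Ee^{-sW_a}\ge e^{-sEW_a},\qquad EW_ae^{-sW_a}\ge(EW_a)\exp(-sEW_a^2/EW_a).
$$
Hence $q_a$, $y_a$ and $\lambda_a$ lie in $[c,L]$.

Define
$$
\psi_a(s)=\frac{EW_ae^{-sW_a}}{E\hat\omega e^{-sW_a}},\qquad
\Psi(s)=\int_0^s\psi_0,\qquad
\phi\{\Psi(s)\}=\frac{\psi_1(s)}{\psi_0(s)},
$$
and extend $\phi$ as a constant beyond $\Psi(B)$. On $[0,B]$, each $\psi_a$ lies in $[c,L]$, and it is $L$-Lipschitz because $EW_a^2\lesssim1$. So $\phi$ is bounded and Lipschitz, and $\phi(0)=\theta$.

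Since $E\{(W_a-\psi_a\hat\omega)e^{-sW_a}\}=0$,
$$
\lambda_a(t)-\psi_a(s)=\frac{E[(\ell_a-1)\{W_a-\psi_a(s)\hat\omega\}e^{-sW_a}]}{y_a(t)}.
$$
For every $b$, the definition of $\psi_a$ gives $|\psi_a(s)-b|\lesssim\|W_a-b\hat\omega\|$. Therefore $\|W_a-\psi_a(s)\hat\omega\|\lesssim\epsilon_2$. By Cauchy–Schwarz, $|\lambda_a-\psi_a(\Lambda)|\lesssim\epsilon_1\epsilon_2$. Integrating gives $|H_0-\Psi(\Lambda)|\lesssim\epsilon_1\epsilon_2$, and (i) follows.

**Part (ii).** Write $D=D_k$. Replace the numerator and denominator of $\psi_a$ by their Taylor polynomials of degree $k-1$ at zero, and call the ratio $\tilde\psi_a$.

By Assumption 3, the $j$th coefficients are at most $B^{j+1}D^j$ in absolute value, and the constant terms lie in $[1/B,B]$. For real $s\ge0$, both remainders are at most $B^{k+1}(Ds)^k$. Thus, for small $c$, the function $\tilde\psi_a$ is analytic on the complex disc $|s|\le c/D$, where $|\tilde\psi_a/\psi_a(0)-1|\le1/4$. Also
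$$
|\psi_a(s)-\tilde\psi_a(s)|\le(LDs)^k\qquad(0\le s\le c/D). \tag{A.1}
$$

The primitive $\tilde\Psi(s)=\int_0^s\tilde\psi_0$ is injective on this disc, since its derivative has positive real part. By Rouché's theorem, its image contains a disc $|u|\le c'/D$. There
$$
\tilde\phi=(\tilde\psi_1/\tilde\psi_0)\circ\tilde\Psi^{-1}
$$
is analytic and bounded by $L$. Let $p$ be its Taylor polynomial of degree $k-1$. On $|u|\le c'/(2D)$, Cauchy's estimates give $|\tilde\phi'|\lesssim D$ and $|\tilde\phi(u)-p(u)|\le(LD|u|)^k$.

Now let $u=\Psi(s)\le c''/D$ with $c''$ small, so that $s\lesssim u$. Put $\tilde u=\tilde\Psi(s)$. By (A.1),
$$
|u-\tilde u|\le s(LDs)^k,\qquad|\phi(u)-\tilde\phi(\tilde u)|\le(LDs)^k .
$$
Together with the two bounds on $\tilde\phi$, this proves (ii). ∎

## B Proof of Asymptotic Results

### B.1 The kernel

**Lemma 1.** For every polynomial $p$ of degree less than $k$, $\int Kp=p(0)$. Moreover,
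$$
\int|K|\le6,\qquad |K(u)|\lesssim\min\left(\frac{k^2}{h},\frac1u\right),\qquad
\mathrm{TV}(K)\lesssim\frac{k^3}{h},\qquad \int K^2\asymp\frac{k^2}{h}.
$$

*Proof.* Let $\mathcal V=2\mathcal F_{2k}-\mathcal F_k$. It has degree less than $2k$, and its Fourier coefficients equal one up to frequency $k$. The substitution $u=h\sin^2(\varphi/2)$ gives
$$
K(u)\,du=\pi^{-1}(1-\cos4k\varphi)\mathcal V(\varphi)\,d\varphi,
$$
and turns $p$ into a cosine polynomial of degree less than $k$. The product $\mathcal Vp$ is orthogonal to $\cos4k\varphi$, so $\int Kp=p(0)$. Since each Fejér kernel is nonnegative with mean one, $\int|K|\le6$.

The pointwise bound follows from $|\sin(2k\varphi)/\sin\varphi|\le2k$ and $\mathcal F_k\le\min\{k,h/(ku)\}$. As a function of $\varphi$, $K$ is a trigonometric polynomial of degree at most $6k$ that vanishes at $0$ and $\pi$. Bernstein's derivative inequality then bounds its variation.

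Finally, $\int K^2\le6\sup|K|$. For the reverse bound, let $e_j$ be the orthonormal Legendre polynomials on $[0,h]$ and take $p=\sum_{j<k}e_j(0)e_j$. Then $p(0)=\int p^2=k^2/h$, and Cauchy–Schwarz gives $\int K^2\ge k^2/h$. ∎

### B.2 Proof of Theorem 2

*Step 1: risk sets.* Let $\bar Y_a=\mathbb P_n(w_aY\hat\omega)$ and $\bar Q_a=\mathbb P_n(w_aYW_a)$, and put
$$
\zeta=\max_a\sup_t\,(|\bar Y_a-y_a|+|\bar Q_a-q_a|).
$$
A class of functions that is monotone in its index has nested subgraphs, so it is a VC class. If its envelope is $F$, then $E\sup_f|\mathbb P_nf-Ef|^2\lesssim EF^2/n$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). Now $w_aY=w_a-w_aI(X<t)$ is a difference of two nondecreasing processes, so $E\zeta^2\lesssim1/n$.

Use the filtration that includes $(A,Z,W_0,W_1)$ for every subject at time zero. Let $\chi(t)$ indicate that all four ratios $\bar Y_a/y_a$ and $\bar Q_a/q_a$ lie in $[1/2,2]$. It is predictable, and $P(\chi\not\equiv1)\lesssim1/n$. We may therefore replace $d\hat H_a$ by $\chi\,d\hat H_a$, which changes the risk by $O(1/n)$. After this replacement,
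$$
d\hat H_a=dM_a+\chi\hat\lambda_a\,d\Lambda,\qquad\hat\lambda_a=\bar Q_a/\bar Y_a .
$$
The $M_a$ are orthogonal martingales with jumps $\lesssim1/n$, and
$$
d\langle M_a\rangle=\frac{\chi\,\mathbb P_n(w_a^2YW_a)}{n\bar Y_a^2}\,d\Lambda\lesssim\frac{\chi\,d\Lambda}{n}.
$$
Since $|\chi\hat\lambda_a-\lambda_a|\lesssim\zeta$, Doob's inequality shows that $\xi=\sup_t|\hat H_0-H_0|$ satisfies $E\xi^2\lesssim1/n$. We have $H_0(\tau)\ge2h$ when the constant bounding $h$ is small. Hence $P\{\hat H_0(\tau)<h\}\lesssim1/n$.

*Step 2: integrals of the kernel.* For any function $G$ of bounded variation, the Riemann sum bound gives
$$
\left|\int G\{\hat H_0(t-)\}\,d\hat H_0(t)-\int_0^{\hat H_0(\tau)}G(u)\,du\right|\lesssim\frac{\mathrm{TV}(G)}{n}. \tag{B.1}
$$
Apply this to $K^2$ and $|K|$. By Lemma 1 and $k^4\le nh$,
$$
\int\hat K^2\,d\hat H_0\lesssim k^2/h,\qquad\int|\hat K|\,d\hat H_0\lesssim1. \tag{B.2}
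$$
Taking compensators in the first bound gives $E\int\hat K^2\chi\,d\Lambda\lesssim k^2/h$. Thus every predictable $f$ with $|f|\lesssim1$ satisfies
$$
\left\|\int f\hat K\,dM_a\right\|\lesssim\frac{k}{\sqrt{nh}}\le1. \tag{B.3}
$$
Also $\int|\hat K|\chi\,d\Lambda\lesssim\int|\hat K|\,d\hat H_0-\int|\hat K|\,dM_0$, so
$$
\left\|\int|\hat K|\chi\,d\Lambda\right\|\lesssim1. \tag{B.4}
$$

*Step 3: decomposition.* Put $\hat\phi(t)=\phi\{\hat H_0(t-)\}$. Then $\hat\theta-\theta=\mathcal M+R_1+R_2$, where
$$
\mathcal M=\int\hat K(dM_1-\hat\phi\,dM_0),\quad
R_1=\int\hat K\chi(\hat\lambda_1-\hat\phi\hat\lambda_0)\,d\Lambda,\quad
R_2=\int\hat K\hat\phi\,d\hat H_0-\theta .
$$
By (B.3), $E|\mathcal M|\lesssim k/\sqrt{nh}$.

Theorem 1(i) and the Lipschitz property of $\phi$ give $\chi|\hat\lambda_1-\hat\phi\hat\lambda_0|\lesssim\zeta+\xi+\epsilon_1\epsilon_2$. By (B.4) and Cauchy–Schwarz,
$$
E|R_1|\lesssim n^{-1/2}+\epsilon_1\epsilon_2 .
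$$

On the event $\hat H_0(\tau)\ge h$, combine (B.1), Lemma 1 and Theorem 1(ii), noting that $p(0)=\theta$. This gives
$$
|R_2|\lesssim\frac{k^3}{nh}+\left|\int K(\phi-p)\right|\lesssim\frac{k^3}{nh}+(LD_kh)^k .
$$
Here $k^3/(nh)\le k/\sqrt{nh}$. Since $|\hat\beta-\beta|\lesssim\min(1,|\hat\theta-\theta|)$, the first assertion follows.

For the stated tuning, $k/\sqrt{nh}=r_n/\sqrt{c_0}$. For large $n$ we have $r_n<1$, so $D_k<n$ and $h\le c_0/D_k$. If $Lc_0\le1$, then $(LD_kh)^k\le r_n$. Finally, $k\le\sqrt n\,r_n$, so $k^4/(nh)\lesssim nr_n^4\to0$. ∎

### B.3 Proof of Theorem 3

Choose $h$ so that $Ld_1h\le e^{-1}$. The bounds above give $R_1+R_2=o_p(k/\sqrt n)$.

The predictable variation of $\mathcal M$ is $n^{-1}\int\hat K^2\hat v\,d\Lambda$, where
$$
\hat v=\chi\sum_a\hat\phi^{2-2a}\,\mathbb P_n(w_a^2YW_a)/\bar Y_a^2 .
$$
By the argument of Step 1, $\hat v$ is uniformly within $o_p(1)$ of a deterministic function $v_n$ with values in $[c,L]$.

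For any $G$ of bounded variation, $\int\sup_{|x|\le\xi}|G(u+x)-G(u)|\,du\le2\xi\,\mathrm{TV}(G)$. Since $d\Lambda\asymp dH_0$,
$$
\int|\hat K^2-K^2(H_0)|\,d\Lambda\lesssim\xi k^5=o_p(1).
$$
Therefore $\langle\mathcal M\rangle/s_n^2\to1$ in probability, where
$$
s_n^2=n^{-1}\int K^2(H_0)v_n\,d\Lambda\asymp k^2/n .
$$

The jumps of the martingale are $O(k^2/n)=o(s_n)$. Rebolledo's theorem (Andersen et al., 1993, Theorem II.5.1) states that convergence of the predictable variation and uniformly vanishing jumps imply
$$
\mathcal M/s_n\xrightarrow{d}N(0,1),\qquad[\mathcal M]/s_n^2\xrightarrow{p}1,
$$
where $[\mathcal M]$ is the sum of squared jumps.

Finally, (B.2) and $u|K(u)|\lesssim1$ give
$$
\left|e^{2\hat\beta}\hat\sigma^2-[\mathcal M]\right|
\lesssim\frac1n\int\hat K^2\{|\hat\beta-\beta|+\hat H_0(t-)\}\,d\hat H_0=o_p(k^2/n).
$$
The delta method completes the proof. ∎

## C Proof of Lower Bounds

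Rescale time so that $\tau=1$, and let there be no earlier censoring. We use Le Cam's bound: if two sample laws, or mixtures of sample laws, have parameters $\delta$ apart and total variation distance at most $3/4$, then every estimator has maximal risk at least $\delta/8$.

### C.1 Two lemmas

The first lemma transfers lower bounds from a latent $W$ to $W=e^{g(Z)}$.

**Lemma 2.** Consider model (1) with a latent $W$ and $P(A=1\mid W)=\pi(W)$, where $\pi$ is continuous. Append an independent uniform covariate. For fixed $n$, the sample law is a limit in total variation of mixtures of sample laws with the same $\beta$ and $\Lambda$, in which $W$ is a function of a uniform $Z$ and the propensity score is $\pi(W)$.

In these laws, $EW$ is unchanged, higher moments are no larger, and bounds on $W$ are preserved. The norm $\|\pi(W)-1/2\|$ converges to its original value.

*Proof.* Split $(0,1)$ into $J$ equal cells. Let $b_j$ be the average of the quantile function of $W$ over cell $j$. Assign $b_1,\ldots,b_J$ to the cells of $Z$ by a uniformly random permutation. The moment claims follow from Jensen's inequality.

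If the $Z_i$ occupy distinct cells, their relative risks form a sample without replacement from the $b_j$. The mixture is therefore within $n^2/J$ in total variation of the law in which the relative risks are drawn with replacement, independently of the $Z_i$.

As $J\to\infty$, the uniform distribution on the $b_j$ converges weakly to the law of $W$. At almost every data point, the conditional density of $(A,X,\Delta)$ is a bounded continuous function of $W$. Scheffé's lemma gives convergence in total variation. ∎

**Lemma 3.** For every integer $m\ge2$, there is a polynomial $P(x)=\sum_{j<m}p_jx^j$ such that
$$
\int_0^1\frac{\{\log y+P(1-y)\}^2}{(1-y)^2}\,dy\lesssim\frac1{m^2},
\qquad
1+m\sum_j|p_j|2^j\le L_1^m,
$$
where $L_1$ is an absolute constant.

*Proof.* Define $U(v)=\{\sin(m\varphi)/(m\sin\varphi)\}^2$ for $v=\sin^2\varphi$. This is a polynomial of degree $m-1$, with $U(0)=1$ and $0\le U(v)\le\min\{1,1/(m^2v)\}$ on $[0,1]$. Put
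$$
P(x)=\int_{1-x}^1\frac{1-U(v)}{v}\,dv .
$$
Then $\log y+P(1-y)=-\int_y^1U(v)\,dv/v$. Its absolute value is at most $(1-y)/(m^2y)$ for $y\ge m^{-2}$, and at most $1+\log\{1/(m^2y)\}$ otherwise. Integrating proves the first bound.

Markov's polynomial inequality gives $|U'|\le2m^2$ on $[0,1]$, so $|P|\le2m^2$ there. By Bernstein's growth inequality, $|P|\le2m^2L^m$ on the complex disc $|x|\le4$. Cauchy's estimates give the second bound. ∎

### C.2 Proof of Theorem 4

The upper bound is Theorem 2 with $\epsilon_1=0$ and $\hat\omega=1$. By Lemma 2, it suffices to prove the lower bound with a latent $W$ and $\pi_1=1/2$. Write $r=r_n$.

*Step 1: choice of scale.* Put $x_j=4j^2/(nr^2)$. Let $k$ be the smallest positive integer with $x_{k+1}\ge1/d_{k+1}$, and set $\varrho=\max(x_k,1/d_{k+1})$. Then $x_k\le\varrho\le4x_k$. If $k\ge2$, minimality also gives $\varrho\le1/d_k$.

It follows that $(\varrho D_j)^j=\prod_{i\le j}\varrho d_i$ is minimized over $j\ge1$ at $j=k$. By (4), $D_k/n\ge(r/k)^{2+1/k}$. Hence
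$$
(\varrho D_j)^j\ge(x_kD_k)^k\ge4^kr/k\ge2^kr\qquad(j\ge1). \tag{C.1}
$$
If $k\ge2$, then $(\varrho D_k)^k\le1$, so $2^k\le1/r\le\sqrt n$. In all cases, for large $n$, we have $k\le\log n$ and $1/n\le\varrho\le16$.

For small constants $\kappa$ and $c_1$, set
$$
m=2+\lfloor\kappa k\rfloor,\quad\delta=c_1r,\quad\alpha=1-\delta,\quad\rho=4\varrho,\quad\eta=\delta L_1^m .
$$
Choose $\kappa$ so that $L_1^\kappa\le2$ and $\kappa\log L_1<1/30$. Since $r\lesssim n^{-1/3}$, we have $\eta\le n^{-0.3}$ for large $n$.

*Step 2: two frailty distributions.* Write the polynomial of Lemma 3 as $P=P_+-P_-$, separating its positive and negative coefficients. With $x(s)=\rho/(\rho+s)$, define
$$
\mu_0(s)=1+\delta P_-\{x(s)\},\qquad
\mu_1(s)=\alpha(\rho+s)^{-\delta}[1+\delta P_+\{x(s)\}].
$$
Both are bounded and completely monotone. For such a function $\mu_i$, $\exp(-\int_0^s\mu_i)$ is the Laplace transform of a probability distribution (Feller, 1971, Section XIII.4). Let $V_i$ have this distribution. It is positive because $\int_0^\infty\mu_i=\infty$, and its mean is $\mu_i(0)=1+o(1)$.

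Let $W=V_i/\mu_i(0)$ and $\bar\mu(s)=\mu_i\{s/\mu_i(0)\}/\mu_i(0)$. Then
$$
EWe^{-sW}=\bar\mu(s)\exp\left(-\int_0^s\bar\mu\right).
$$
On the complex disc $|s|\le\varrho$, the argument of $\mu_i$ has modulus at most $\rho/2$, so $|x|\le2$ and $|\bar\mu-1|\lesssim\eta$. The right side is therefore analytic there and differs from $e^{-s}$ by $O(\eta)$. Cauchy's estimates give
$$
EW^{j+1}\le1+L\eta\,j!\,\varrho^{-j}. \tag{C.2}
$$
By (C.1), $\eta\le c_1L_1^22^kr\le c_1L_1^2(\varrho D_j)^j$. Consequently
$$
EW^{j+1}\le(d_1^{-1}+Lc_1)\,j!\,D_j^j,
$$
and Assumption 3 holds when $c_1$ is small.

*Step 3: two models.* Model 0 has frailty $V_0$, baseline $t^\alpha$ and $\beta=-\alpha$. Model 1 has frailty $V_1$, baseline $t$ and $\beta=-1$. Moving the factor $\mu_i(0)$ into the baseline puts both in the required class. Their coefficients differ by $\delta$.

In arm $a$, use the time scale $s=e^{-a}t\le1$. On this scale the marginal hazards of the two models are
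$$
\nu_0(s)=\alpha s^{-\delta}\mu_0(s^\alpha),\qquad\nu_1(s)=\mu_1(s),
$$
and both are at most $2s^{-\delta}$. Put $y=1-x(s)=s/(\rho+s)$. Then
$$
\log\frac{\nu_1}{\nu_0}=\delta\log y+\log[1+\delta P_+\{x(s)\}]-\log[1+\delta P_-\{x(s^\alpha)\}].
$$
Since $|dx/d\log s|\le1/4$, we have $|x(s^\alpha)-x(s)|\le\delta|\log s|$. The coefficient bound in Lemma 3 now gives
$$
\log\frac{\nu_1}{\nu_0}=\delta\{\log y+P(1-y)\}+O\{\eta^2(1+|\log s|)\}.
$$

The Kullback–Leibler divergence for one subject is at most
$$
\int_0^1\left(\nu_1\log\frac{\nu_1}{\nu_0}-\nu_1+\nu_0\right)ds
\le\frac12\int_0^1\max(\nu_0,\nu_1)\log^2\frac{\nu_1}{\nu_0}\,ds .
$$
The range $s<n^{-2}$ contributes $o(1/n)$, and elsewhere $s^{-\delta}\le2$. Since $ds=\rho\,dy/(1-y)^2$, Lemma 3 bounds the divergence for the whole sample by
$$
Ln\left(\frac{\delta^2\rho}{m^2}+\eta^4\right)+o(1)\le\frac{Lc_1^2}{\kappa^2}+o(1).
$$
For small $c_1$, Pinsker's inequality makes the total variation distance at most $1/2$. The maximal risk is then at least $c_1r/8$. ∎

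### C.3 Proof of Theorem 5

In both parts we construct latent models and then apply Lemma 2.

**Part (a).** Take $m=\lfloor\log n/(20\log\log n)\rfloor$, $\delta=c_1m/\sqrt n$ and $\alpha=1-\delta$. With $P$ from Lemma 3, define
$$
Q(z)=\int_0^z\{1-P(1-v)\}\,dv,\qquad z(s)=m(1-e^{-s/m}),\qquad G(s)=e^{-s}Q\{z(s)\}.
$$
On $(0,1]$ we have $z'=1+O(1/m)$ and $\log z=\log s+O(1/m)$. By Lemma 3, the derivative of $Q\{z(s)\}$ is within $O(1/m)$ of $1+\log s$ in $L_2(0,1)$. Since $Q(0)=0$,
$$
\|G'-(e^{-s}s\log s)'\|_{L_2(0,1)}\lesssim1/m. \tag{C.3}
$$
Expanding the polynomial gives $G(s)=\sum_{j=0}^mb_je^{-(1+j/m)s}$. Here $\sum_jb_j=0$, and $\sum_j|b_j|\le(Lm)^m\le n^{1/10}$ for large $n$. Put $\eta=\delta n^{1/10}$.

Let $V_0$ have mass $\delta|b_j|$ at $1+j/m$, with the remaining mass at 1. Obtain $V_1$ by adding the signed masses $\delta b_j$. Both take values in $[1,2]$, so their normalized versions lie in $[1/2,2]$. Their Laplace transforms satisfy $\mathcal L_1=\mathcal L_0+\delta G$. The function $\mathcal L_0-e^{-s}$ and its first three derivatives are $O(\eta)$.

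Use the baselines and coefficients of Step 3 above. On the $s$ scale, the two failure densities are $f_0=-\frac{d}{ds}\mathcal L_0(s^\alpha)$ and $f_1=-\mathcal L_0'-\delta G'$. A Taylor expansion in $\delta$ gives
$$
f_0=-\mathcal L_0'-\delta(e^{-s}s\log s)'+O\{\delta\eta\,s^{-\delta}(1+\log^2s)\}.
$$
By (C.3), $\|f_0-f_1\|_{L_2(0,1)}\lesssim\delta/m$. Under model 1, the density and the probability of surviving to the end of follow-up are bounded below. The chi-square divergence for one subject is therefore $O(\delta^2/m^2)=O(c_1^2/n)$. Le Cam's bound applies for small $c_1$.

**Part (b).** The upper bound is Theorem 2.

For the logarithmic term, use the models in Section C.2. There $\epsilon_1=0$ and $\varrho\ge1/d_1$. By (C.2),
$$
\epsilon_2^2=EW^2-1\lesssim\eta\lesssim n^{-1/2+\kappa\log L_1}\log n .
$$
Since $\alpha_2<1/4$, this is at most $n^{-2\alpha_2}$ when $\kappa$ is small and $n$ is large.

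For the product term, put $e_i=n^{-\alpha_i}$. For a large constant $L_2$, set $\nu=L_2/e_2^2$ and $\gamma=e_1e_2/L_2$. Let $\Gamma$ be gamma distributed with mean one and shape $\nu$, independent of a fair binary $A$. For $\beta\in\{0,\gamma\}$, take frailty $V=e^{-\beta A}\Gamma$ and baseline $t$. The two observed laws coincide, because $Ve^{\beta A}=\Gamma$ in both.

The propensity score is $1/2$ when $\beta=0$. When $\beta=\gamma$, Bayes' rule gives
$$
\operatorname{logit}\pi(V)=\nu\{\gamma-(e^\gamma-1)V\}.
$$
For each fixed $p$, the $p$th moment norms of $V-1$ and of this logit are $O(e_2/\sqrt{L_2})$ and $O(e_1/\sqrt{L_2})$, respectively. Taking $p>1/\alpha_1$ shows that the logit leaves $[-1,1]$ with probability $o(1/n)$. Truncating it to that interval ensures positivity and changes the sample law by $o(1)$.

The normalized frailty satisfies $W=V/EV\le e^\gamma\Gamma$, so
$$
EW^{j+1}\le j!\,\{e^{2\gamma}(1+1/\nu)\}^j .
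$$
For large $L_2$, Assumption 3 holds and both working model errors are strictly within their bounds. Lemma 2 makes $W$ a function of $Z$, so that Assumption 1 holds as well. The risk is therefore at least $\gamma/8$. ∎

### C.4 Proof of Theorem 6

*Upper bound.* With correct weights and bounded $W(\cdot)$,
$$
\lambda_a(t)=\theta^aEW(t)/E\hat\omega+O\{\Lambda(t)\}.
$$
Repeat Section B.2 with $W_a=\theta^aW(t)$ and $\phi\equiv\theta$. The bound on $\zeta$ still holds, because $w_aYW(t)$ has uniformly bounded variation and is thus a difference of bounded monotone processes. Wherever $\hat K\ne0$,
$$
|\lambda_1-\theta\lambda_0|\lesssim H_0\le h+\xi .
$$
With $k=1$, the risk is therefore $O\{(nh)^{-1/2}+h\}$, which is $O(n^{-1/3})$ for $h=n^{-1/3}$.

*Lower bound.* Let $\pi_1=1/2$, $\delta=c_1n^{-1/3}$ and $b=100\delta$. The function $z(t)=t\{\delta/(t+b)\}^{1/2}$ is concave on $[0,1]$, with $0\le z\le\sqrt\delta$ and $0\le z'\le1/10$. Define $v(t)\ge0$ by
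$$
\log\cosh2v-2\log\cosh v=z^2 .
$$
The left side equals $\log(1+\tanh^2v)$, so $v$ is a smooth function of $z$ near zero, with derivative one at zero.

Take $e^\beta=2$, $\Lambda=t+\log\cosh v$ and $W(t)=1\pm v'(t)/\Lambda'(t)$, with a fair latent sign. For large $n$, these paths lie in $[1/2,2]$ and have variation at most one. The marginal survival functions are $e^{-2^a\Lambda}\cosh(2^av)$. They equal $e^{-t}$ in arm 0 and $\exp\{-2t+z(t)^2\}$ in arm 1. The marginal hazards are thus
$$
1\qquad\text{and}\qquad2-\delta+\frac{\delta b^2}{(t+b)^2}.
$$

Compare this with the model $W\equiv1$, $\Lambda(t)=t$, $e^\beta=2-\delta$. The Kullback–Leibler divergence for one subject is at most $\delta^2b/3=100c_1^3/(3n)$. The coefficients differ by at least $\delta/2$, so Le Cam's bound completes the proof for small $c_1$. ∎
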